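# Convergent resonance conditions for bosonic and fermionic dipoles in harmonic waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a resonance condition for two dipoles in a harmonic waveguide that has no partial-wave cutoff. It holds for bosons and fermions at any polarization angle, as a series that converges geometrically when the trap is wide compared with the interaction range. By contrast, the dipolar slope of the standard $K$-matrix condition is shown to diverge factorially with the cutoff. For fermions we obtain the complete first-order correction to the resonance position. It contains a logarithm of the trap length with a universal coefficient, which the truncated conditions miss. We also find the positions and widths of the bosonic resonances with nonzero azimuthal quantum number.

---

Atoms colliding in a tight waveguide of width $a_\perp$ undergo a confinement-induced resonance (CIR) when their scattering length reaches $0.68\,a_\perp$ [1]. Similar resonances occur in higher partial waves [2,3]. Giannakeas, Melezhik and Schmelcher [4] treated dipolar CIRs (DCIRs) of bosons polarized along the axis. Keeping $s$, $d$ and $g$ waves in a local frame transformation, they obtained a condition $\bar a_{ss}=\mathcal F_{\rm BA}(\bar l_d)$, rational in the dipolar length. They also anticipated fermionic DCIRs and a splitting in the azimuthal number $m$. The three-wave scheme was later applied to bound states of bosons and fermions [5]. Shi and Yi included tilted dipoles and many waves in a pseudopotential [6]. Other studies use numerics or effective one-dimensional potentials [7,8]. To our knowledge, none bounds the error made by cutting off the partial waves, or by ignoring the trap where the $1/r^3$ tail acts.

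Here we show that both errors matter and remove them. We first prove that adding partial waves cannot make the slope of $\mathcal F_{\rm BA}$ converge. We then give an exact, convergent replacement and evaluate it for fermions and for bosons with $m\neq0$. Subtracting the free Green's function from the confined one follows Ref. [9], and the scaling and eigenvalue methods are those of Refs. [10]. The new elements are the divergence, the convergence for a dipolar tail, and the dipolar terms. Proofs are in the supplemental material (SM).

With lengths in units of $a_\perp=\sqrt{\hbar/\mu\omega_\perp}$, the relative motion obeys

$$[-\nabla^2+\rho^2+W(\mathbf r)-k^2]\Psi=0,\qquad k^2=2+q^2 .\tag{1}$$

One channel is open for $0<q^2<2$. We put $\alpha=1-q^2/4$ and $\langle a,b\rangle=\int ab\,d^3r$. The interaction is

$$W=W_0+\lambda w,\qquad W_0=\varepsilon^{-2}U(\mathbf r/\varepsilon),\qquad w=\varepsilon^{-2}u(\mathbf r/\varepsilon).\tag{2}$$

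Here $\varepsilon=r_0/a_\perp$, where $r_0$ is the range of a fixed molecular potential. The tuning parameter $\lambda$ may be a change of the dipole strength itself. The functions $U$ and $u$ are real, bounded, continuous, even, and axially symmetric about the dipole direction $\hat d$, which makes an angle $\theta$ with the axis $\hat z$. We assume $u(\mathbf x)=O(x^{-3})$ and

$$W_0=W_d+O(\varepsilon^2r^{-4}),\qquad W_d=2\bar l_d\,[1-3(\hat d\cdot\hat r)^2]/r^3 ,$$

with $\bar l_d=l_d/a_\perp$ and $l_d=\mu d^2/\hbar^2$. The ratio $l_d/r_0$ is arbitrary. The model of Ref. [4] is included once its core is capped at any finite height.

We use even functions for bosons and odd functions for fermions. Both are taken symmetric under reflection in a plane containing $\hat d$ and $\hat z$, since antisymmetric states do not couple to the open channel. We assume a simple free-space resonance at $\lambda=0$. That is, $(-\nabla^2+W_0)\psi_0=0$ has exactly one such solution vanishing at infinity, and $\langle\psi_0,w\psi_0\rangle\neq0$. This solution has a definite $|m|$ about $\hat d$.

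The symbol $\tilde O$ denotes an order in $\varepsilon$ up to a fixed power of $\ln(1/\varepsilon)$. All estimates are uniform in $\theta$ and for $q$ in compact subsets of $(0,\sqrt2)$. For fermions they are also uniform down to $q=0$.

Our first result concerns the scheme of Ref. [4] with all even waves $\ell\le L$. Define a linear functional on even polynomials by $\mathcal Z[x^{2j}]=(-4/k^2)^j\zeta(\tfrac12-j,\alpha)$, and set $u_\ell=\mathcal Z[P_\ell]$. The slope $s_L=d\mathcal F_{\rm BA}/d\bar l_d$ at $\bar l_d=0$ is then (SM I)

$$s_L=-\frac13+\frac1{u_0^2}\left[\sum_{\ell=0,2,\dots}^{L-2}\frac{(u_{\ell+2}-u_\ell)^2}{2\ell+3}+\frac{u_L^2}{2L+3}\right].\tag{3}$$

At every $0\le q^2<2$ there is a $c_0>0$ such that $s_L\ge c_0^L\,L!$ for all large $L$. At $q=0$, Eq. (3) gives

| $L$ | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|
| $s_L$ | 1.03 | 2.20 | 4.43 | 4.44 | 19.9 |

The value $2.20$ is the slope of the formula in Ref. [4], and one more partial wave doubles it. The published slope is thus set by the cutoff. This statement concerns the slope only. It does not address the numerical convergence at fixed $l_d$ reported for the related scheme of Ref. [6].

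We now construct the replacement. Let $G$ be the standing-wave Green's function of the empty waveguide, and let

$$G_k=\frac{\cos k|\mathbf r-\mathbf r'|}{4\pi|\mathbf r-\mathbf r'|},\qquad R=G-G_k .$$

Let $\nu$ be the eigenvalue of $1+G_kW$ nearest to zero, $\psi$ its eigenfunction, and $f=W\psi$. The free-space reaction operator separates into a background and a pole,

$$W(1+G_kW)^{-1}=\bar t+\frac{|f\rangle\langle f|}{D},\qquad D=\nu\langle f,\psi\rangle .\tag{4}$$

The detuning $D$ vanishes at $\lambda_k$, the position of the free-space resonance at the same total energy.

Let $\phi=\pi^{-1/2}e^{-\rho^2/2}\cos qz$ for bosons, with $\sin qz$ for fermions. The tangent of the one-dimensional phase shift is exactly (SM II)

$$K^{1D}=-\frac1{2q}\left[\langle\phi,\tau\phi\rangle+\frac{\gamma^2}{D-\Sigma}\right],\tag{5}$$

$$\tau=\sum_{j\ge0}\bar t\,(-R\bar t)^j,\quad \delta=-Rf,\quad \Sigma=\langle f,\delta\rangle+\langle\delta,\tau\delta\rangle,\quad \gamma=\langle\phi,f+\tau\delta\rangle .\tag{6}$$

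For small $\varepsilon$ the series converges with ratio at most $C\varepsilon\ln(1/\varepsilon)$. The resonance condition $D=\Sigma$ has exactly one root $\lambda_*$ in a fixed interval around zero. Unless $\gamma=0$ it is a pole of $K^{1D}$, with residue

$$\frac{\gamma^2}{2q\langle\psi_0,w\psi_0\rangle}\,[1+\tilde O(\varepsilon)].\tag{7}$$

For an $s$-wave resonance, $\psi_0\to1/4\pi r$, the condition can be written for the same energy-dependent scattering length $\bar a_{ss}=a_{ss}/a_\perp$ as in Ref. [4]:

$$\bar a_{ss}=\mathcal F\equiv\frac1{4\pi}\left[\langle j_0,\bar t\,j_0\rangle+\frac{\langle j_0,f\rangle^2}{\Sigma}\right],\qquad j_0=\frac{\sin kr}{kr}.\tag{8}$$

Keeping $N\ge0$ terms of $\tau$ gives $\mathcal F$ with an error $O([C\varepsilon\ln(1/\varepsilon)]^{N+1})$. As $\varepsilon\to0$, $\mathcal F$ tends to Olshanii's value $-1/\zeta(\frac12,\alpha)$. Equation (8) contains all partial waves and holds at any tilt. The price is that it needs free-space wave functions, and not only on-shell $K$-matrix elements.

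The condition becomes explicit when symmetry excludes an $s$ wave from $\psi_0$. This covers all fermionic resonances and all bosonic ones with $m\ne0$. Scale $\psi_0$ as $\varepsilon^{-2}$ times a fixed function of $\mathbf r/\varepsilon$, so that $\mathbf n=-\int\mathbf r\,W_0\psi_0\,d^3r$ is a unit vector or zero.

Let $\Gamma$, $\Gamma_k$ and $\Gamma_0=\mathbf n\cdot\mathbf r/4\pi r^3$ be the derivatives $\mathbf n\cdot\nabla'$ at $\mathbf r'=0$ of $G$, $G_k$ and $G_0$. Near the origin,

$$\Gamma-\Gamma_k=\mathbf b\cdot\mathbf r+\Theta+O(r^3),$$

where $\Theta$ is the odd solution of $\nabla^2\Theta=\rho^2\Gamma_0$ that is homogeneous of degree two. The resonance lies at (SM III)

$$-(\lambda_*-\lambda_k)\langle\psi_0,w\psi_0\rangle=-\mathbf n\cdot\mathbf b+2\!\int_{r<1}\!W_0\psi_0\Theta+\int\!\rho^2(\psi_0-\Gamma_0)^2+J+\tilde O(\varepsilon^2),\tag{9}$$

$$J=\int W_d\left[\Gamma^2-\Gamma_k^2-2\Gamma_0\,(\mathbf b\cdot\mathbf r+\Theta\,1_{r<1})\right]d^3r .\tag{10}$$

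The integral $J$ converges absolutely and does not involve the short-range potential.

For a $p$-wave resonance, $|\mathbf n|=1$, we measure the detuning by the inverse volume $1/\bar V=-12\pi(\lambda-\lambda_k)\langle\psi_0,w\psi_0\rangle$. The fermionic DCIR then occurs at (SM IV)

$$\begin{aligned}\frac1{\bar V_*}={}&12n_z^2\,\zeta(-\tfrac12,\alpha)-6(1-n_z^2)\Big[\zeta(-\tfrac12,\alpha-\tfrac12)+\tfrac{k^2}4\zeta(\tfrac12,\alpha-\tfrac12)\Big]\\&+c\,\bar l_d\ln\frac{a_\perp}{r_*}+12\pi J+\tilde O(\varepsilon^2),\end{aligned}\tag{11}$$

$$\begin{aligned}m=0:&\quad n_z^2=\cos^2\theta,&c&=-\tfrac8{105}\,[7-P_2(\cos\theta)],\\ |m|=1:&\quad n_z^2=\sin^2\theta,&c&=\tfrac8{35}.\end{aligned}\tag{12}$$

The first line of Eq. (11) is the known short-range result [2,11], and the second line is the complete first-order correction. The length $r_*\propto r_0$ depends on the tilt but not on the trap frequency or the energy. It is fixed by the quadratures of $\psi_0$ in Eq. (9). Near the pole,

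$$K^{1D}\simeq-\frac{6q\,[n_z^2+\tilde O(\varepsilon)]}{1/\bar V-1/\bar V_*}.$$

In terms of the free-space element $K_{pp}$, axially polarized fermions with $m=0$ resonate at

$$-\frac{k^3}{K_{pp}}=12\,\zeta(-\tfrac12,\alpha)-\frac{16}{35}\,\bar l_d\ln\frac{a_\perp}{r_0}+O(\varepsilon).\tag{13}$$

No condition rational in $\bar l_d$ with fixed coefficients, such as the fermionic one of Ref. [5], reproduces this leading dipolar term. The coefficient of the logarithm is universal, but its argument is not. It also survives at the magic angle, where $c=-8/15$ for $m=0$. Its origin is the trap energy stored in the dipolar distortion of the state at $r_0\ll r\ll a_\perp$. Trap corrections from inside the interaction range are known for short-range forces [12], and the $1/r^3$ tail makes them logarithmic.

For bosons with $m\ne0$ we have $\mathbf n=0$, and Eq. (9) reduces to

$$-(\lambda_*-\lambda_k)\langle\psi_0,w\psi_0\rangle=[1+\tilde O(\varepsilon)]\int\rho^2\psi_0^2\,d^3r .\tag{14}$$

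The free-space level must therefore be lowered by its mean trap energy $\frac12\mu\omega_\perp^2\langle\rho^2\rangle$. This leading shift is absent from a frame transformation, which neglects the trap at short distance. The coupling in Eq. (7) is

$$\gamma=-\frac{1-q^2}{3\sqrt\pi}\,Q(\hat z)+\tilde O(\varepsilon^2),\qquad Q(\hat r)=-\int r'^2P_2(\hat r\cdot\hat r')\,W_0\psi_0\,d^3r' ,\tag{15}$$

where $Q=O(\varepsilon)$ is the amplitude of the $d$-wave tail $Q/4\pi r^3$ of $\psi_0$. The leading widths thus vary as $\sin^22\theta$ for $|m|=1$ and as $\sin^4\theta$ for $|m|=2$. If $Q(\hat z)\ne0$, then $\gamma$ changes sign, and the width vanishes exactly at some $q=1+\tilde O(\varepsilon)$.

In conclusion, Eqs. (5)–(8) replace the truncated DCIR condition by one that can be carried to any accuracy, for both statistics and any tilt. Equations (11)–(15) give the fermionic and $m$-split resonances anticipated in Ref. [4]. The results require $r_0\ll a_\perp$, and the constants in the error bounds are not evaluated. We have not reduced the $s$-wave series to closed form, and $J$ and $r_*$ are left as quadratures. The logarithm in Eq. (11) could be tested by following one resonance as the trap frequency is varied.

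---

# Supplemental Material

We prove the divergence of the truncated condition, derive the exact $K$-matrix, and then evaluate it. Below, $\lesssim$ means bounded up to a constant independent of $\varepsilon$, and $\|\cdot\|$ is the supremum norm or the associated operator norm.

## I. The slope of the truncated resonance condition

With cutoff $L$, the condition of Refs. [3,4] is $\det(1+\bar a\mathcal R)=0$, where

$$\mathcal R_{\ell\ell'}=\mathcal Z[p_\ell p_{\ell'}],\qquad p_\ell=(-1)^{\ell/2}\sqrt{2\ell+1}\,P_\ell .$$

Apart from $\bar a_{ss}$, the elements of $\bar a$ take their Born values $\bar l_dB_{\ell\ell'}$ [13]. The matrix $B$ is symmetric and tridiagonal, with $B_{00}=0$ and otherwise

$$B_{\ell\ell}=\frac{-2}{(2\ell-1)(2\ell+3)},\qquad B_{\ell,\ell+2}=\frac{-1}{(2\ell+3)\sqrt{(2\ell+1)(2\ell+5)}}.$$

Since $\bar a_{ss}$ enters with rank one, the condition reads

$$-1/\bar a_{ss}=[\mathcal R(1+\bar l_dB\mathcal R)^{-1}]_{00}.$$

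Here $\mathcal R_{00}=u_0=\zeta(\frac12,\alpha)$, which is negative for $\frac12<\alpha\le1$. Differentiation gives $s_L=-(\mathcal RB\mathcal R)_{00}/u_0^2$. Now use

$$\mathcal R_{0\ell}=(-1)^{\ell/2}\sqrt{2\ell+1}\,u_\ell,\qquad \frac{2(2\ell+1)}{(2\ell-1)(2\ell+3)}=\frac1{2\ell-1}+\frac1{2\ell+3}.$$

Completing the squares gives Eq. (3). At $q=0$, tabulated zeta values give

$$u_0,u_2,\dots,u_{10}=-1.460,\ 1.354,\ -2.553,\ 4.208,\ -0.045,\ -18.55 .$$

The Legendre coefficients of $x^{2j}$ are nonnegative and sum to one. Hence $|\mathcal Z[x^{2j}]|\le\max_{\ell\le2j}|u_\ell|$. Hurwitz's formula with $s=j+\frac12>1$ states

$$\zeta(\tfrac12-j,\alpha)=\frac{2\Gamma(s)}{(2\pi)^s}\sum_{n\ge1}\frac{\cos(\pi s/2-2\pi n\alpha)}{n^s}.$$

The terms with $n\ge2$ sum to $o(1)$ as $j\to\infty$. For one of any two consecutive $j$, the first cosine has modulus at least $2^{-1/2}$. Therefore $\max_{\ell\le L}|u_\ell|\ge c_1^L\,\Gamma(\frac{L-1}2)$ for large $L$, with some $c_1>0$.

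By the Cauchy–Schwarz inequality, the bracket in Eq. (3) is at least $\max_{\ell\le L}(u_\ell-u_0)^2/L^2$. Stirling's formula then gives $s_L\ge c_0^LL!$.

## II. The exact $K^{1D}$-matrix and its convergence

We work with bounded continuous functions of the chosen symmetry. Define

$$\varpi(r)=\frac{\ln(2+r/\varepsilon)}{\varepsilon+r},\qquad M(\mathbf r)=(1+r)^{-1/2}+e^{-\rho^2/2}.$$

We have $|W|\lesssim\varepsilon(\varepsilon+r)^{-3}$, and the Coulomb potential of $(\varepsilon+r)^{-3}$ is $\lesssim\varpi$.

*The waveguide kernel.* The open-channel part of $G$ is $\pi^{-1}e^{-(\rho^2+\rho'^2)/2}g(z,z')$, with $g=-\sin(q|z-z'|)/2q$. Thus $|g|\le1/2q$. On odd functions $g$ can be replaced by its odd part, which is at most $|z'|/2$ for every $q$.

The closed-channel part is $\lesssim1/|\mathbf r-\mathbf r'|$. To see this, write it as the Laplace transform of the heat kernel with the lowest transverse mode removed. For times $t\le1$, the heat kernel is bounded by the free one, and the removed mode is a Gaussian. For $t\ge1$, the transverse factor is $\lesssim e^{-4t}e^{-(\rho^2+\rho'^2)\tanh(1)/2}$ by the spectral gap and Mehler's formula, while $k^2<4$.

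It follows that $|GF|+|G_kF|\lesssim M$ whenever $|F|\lesssim(1+r)^{-3}$. Also, $(\nabla^2+k^2)R=\rho^2G$ is locally square integrable. By elliptic regularity, $R$ is therefore bounded and continuous on compact sets. Splitting the $\mathbf r'$ integral at $r'=2$ gives

$$\|RW\|\lesssim\varepsilon\ln(1/\varepsilon).\tag{S1}$$

The same bound holds for $(G_k-G_0)W$, since $|G_k-G_0|\lesssim(1+|\mathbf r-\mathbf r'|)^{-1}$.

*The free-space pole.* After a dilation, $G_0W_0$ is a compact operator independent of $\varepsilon$. The kernel of $1+G_0W_0$ is spanned by $\psi_0$, and its left null vector is $f_0=W_0\psi_0$. The zero eigenvalue is algebraically simple, because $\langle f_0,\psi_0\rangle=-\int|\nabla\psi_0|^2\ne0$.

The perturbation $E=G_kW-G_0W_0$ has norm $\lesssim|\lambda|+\varepsilon\ln(1/\varepsilon)$. Perturbation theory of a simple eigenvalue [10] therefore applies on a fixed complex disk of $\lambda$. There $\nu$, $\psi$ and the reduced inverse $S$ of $1+G_kW$ are analytic, and $\|S\|\lesssim1$. Normalizing by $\langle f_0,\psi\rangle=\langle f_0,\psi_0\rangle$, we have

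$$|\nu|\,\|\psi_0\|+\|\psi-\psi_0\|\lesssim\|E\psi_0\|,\qquad \partial_\lambda\nu=(\nu-1)\frac{\langle\psi,w\psi\rangle}{\langle f,\psi\rangle}.\tag{S2}$$

The eigenvalue equation gives $|\psi|\lesssim\|\psi\|\,\varepsilon\varpi$. Hence $\|f\|_1$ and $\|Rf\|$ are $\lesssim\varepsilon\|\psi\|$, while $|\langle f,\psi\rangle|$ is of exact order $\varepsilon\|\psi\|^2$.

The spectral projection is $P=|\psi\rangle\langle f|/\langle f,\psi\rangle$, and $(1+G_kW)^{-1}=S+P/\nu$. This is Eq. (4) with $\bar t=WS$. By (S1), $\|R\bar t\|\le C\varepsilon\ln(1/\varepsilon)$, so the series for $\tau$ converges.

*The $K$-matrix.* The standing wave solves $\Psi=\phi-GW\Psi$. Its behavior as $|z|\to\infty$ gives $K^{1D}=-\langle\phi,W\Psi\rangle/2q$.

Let $t$ be the operator in Eq. (4). Then $1+GW=(1+Rt)(1+G_kW)$, and the rank-one inversion formula gives

$$W(1+GW)^{-1}=t(1+Rt)^{-1}=\tau+\frac{|f+\tau\delta\rangle\langle f+\tau\delta|}{D-\Sigma}.$$

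This proves Eq. (5), with $D=0$ covered by continuity.

The bounds above show that $\Sigma/\langle f,\psi\rangle=\tilde O(\varepsilon)$ on the disk. By (S2) and Rouché's theorem, $\nu-\Sigma/\langle f,\psi\rangle$ has exactly one zero there. It is simple, real, and $\tilde O(\varepsilon)$. Cauchy's estimate gives $\partial_\lambda(D-\Sigma)=-\langle\psi_0,w\psi_0\rangle[1+\tilde O(\varepsilon)]$ at this zero, which proves Eq. (7).

For the $s$ wave, $4\pi\bar a_{ss}=\langle j_0,tj_0\rangle$. Inserting Eq. (4) and $D=\Sigma$ gives Eq. (8). In this case $\|\psi\|\lesssim1/\varepsilon$, so $\|f\|_1$ and $\|Rf\|$ are bounded. The $j$th term of $\tau$ contributes $\pm\langle f,(R\bar t)^{j+1}Rf\rangle$ to $\Sigma$, which gives the stated truncation error.

As $\varepsilon\to0$, $f$ concentrates at the origin with weight $-1$. Thus $\langle j_0,f\rangle\to-1$, $\langle j_0,\bar tj_0\rangle\to0$ and $\Sigma\to-R(0,0)$, which is nonzero by (S7) below.

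## III. The resonance shift in the absence of an $s$ wave

Now $f_0$ and $f$ average to zero on every sphere. We take real $|\lambda|\le C_0\varepsilon^2$, with $C_0$ large.

*The threshold state.* In $\psi_0=-G_0f_0$ we may subtract $G_0(\mathbf r,0)$ from the kernel for $r'<r/2$. The remaining kernel there is $\lesssim r'/r^2$. Three iterations starting from $|\psi_0|\lesssim\varepsilon^{-2}$ give $|\psi_0|\lesssim(\varepsilon+r)^{-2}$. Subtracting the next Taylor term as well gives

$$e_0\equiv\psi_0-\Gamma_0,\qquad |e_0|\lesssim\varepsilon\varpi/r^2 .\tag{S3}$$

*The state at energy $k^2$.* The kernel $G_k-G_0$ has bounded gradient and Hessian $\lesssim1/|\mathbf r-\mathbf r'|$. Its Taylor remainder in $\mathbf r'$ after first order is therefore $\lesssim\min(r',r'^2/r)$. Integrating against $f_0$ gives

$$|(G_k-G_0)f_0+\Gamma_k-\Gamma_0|\lesssim\varepsilon\varpi .$$

Hence $\|E\psi_0\|\lesssim1$. By (S2), $\nu$ and $\lambda_k$ are $O(\varepsilon^2)$, and $\|\psi-\psi_0\|\lesssim1$.

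We now replace $f$ by $f/(1-\nu)=(\nabla^2+k^2)\psi$. This changes $\Sigma$ and $\gamma$ only by relative amounts $O(\varepsilon^2)$. Then $|f-f_0|\lesssim\varepsilon(\varepsilon+r)^{-3}$, and $\psi=-G_kf$ gives

$$e\equiv\psi-\Gamma_k,\qquad |e-e_0|\lesssim\varepsilon\varpi .\tag{S4}$$

*The trap field of a point source.* Let $\chi$ be a smooth radial cutoff, equal to $1$ for $r\le1$ and $0$ for $r\ge2$. Then

$$\Gamma=\chi\Gamma_k+G\big([\nabla^2,\chi]\Gamma_k-\rho^2\chi\Gamma_k\big),$$

and the source in parentheses is bounded with compact support. So $Y=\Gamma-\Gamma_k$ is odd, $C^1$, and $\lesssim M$. It obeys $(\nabla^2+k^2)Y=\rho^2\Gamma$. Subtracting $\Theta$ removes the leading source $\rho^2\Gamma_0$, and Schauder estimates give $Y=\mathbf b\cdot\mathbf r+\Theta+O(r^3)$.

*The first term of $\Sigma$.* Let $\sigma$ be the distribution $\langle\sigma,F\rangle=\mathbf n\cdot\nabla F(0)$, so that $Y=R\sigma$. Put $h=f+\sigma=(\nabla^2+k^2)e$. Then $\delta=Y+\delta_1$ with $\delta_1=-Rh$.

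Split $h=(\nabla^2+k^2)(\chi e)+h_2$. The remainder $h_2=(1-\chi)f-[\nabla^2,\chi]e$ obeys $|h_2|\le\tilde O(\varepsilon)(1+r)^{-3}$, by (S3), (S4) and interior gradient estimates. For compactly supported $v$ one has $R(\nabla^2+k^2)v=G\rho^2v$. Therefore

$$\delta_1=-G\rho^2\chi e-Rh_2,\qquad |\delta_1|\le\tilde O(\varepsilon)M .$$

Symmetry of $R$ gives $\langle f,\delta_1\rangle=\langle h,\delta\rangle$, and hence

$$\langle f,\delta\rangle=\mathbf n\cdot\mathbf b+2\langle f,Y\rangle+\langle h,\delta_1\rangle .$$

Since $(\nabla^2+k^2)\delta_1=\rho^2(e+\delta_1)$, integration by parts and (S3), (S4) yield

$$\langle h,\delta_1\rangle=\int\chi\rho^2e(e+\delta_1)+\langle h_2,\delta_1\rangle=\int\rho^2e_0^2+\tilde O(\varepsilon^2).$$

To evaluate $\langle f,Y\rangle$, put $Y_0=\mathbf b\cdot\mathbf r+\Theta1_{r<1}$ and write

$$\langle f,Y\rangle=\langle f_0,Y_0\rangle+\langle f-f_0,Y\rangle+\langle f_0,Y-Y_0\rangle .$$

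Equations (S3) and (S4) imply

$$|f-f_0-W_d(\Gamma_k-\Gamma_0)|\lesssim\varepsilon^2\varpi/r^3,\qquad |f_0-W_d\Gamma_0|\lesssim\varepsilon^2\varpi/r^5 .\tag{S5}$$

These errors multiply $|Y|\lesssim\min(r,1)$ and $|Y-Y_0|\lesssim\min(r^3,r)$, respectively. Both integrate to $\tilde O(\varepsilon^2)$, so

$$\langle f,Y\rangle=-\mathbf n\cdot\mathbf b+\int_{r<1}f_0\Theta+\int W_d(\Gamma_kY-\Gamma_0Y_0)+\tilde O(\varepsilon^2).$$

*The second term of $\Sigma$.* We have $|\delta|\lesssim[\min(r,1)+\tilde O(\varepsilon)]M$. Thus $\|W\delta\|_1$, $\|G_kW\delta\|$ and $\|P\delta\|$ are all $\tilde O(\varepsilon)$.

The identity $S=1-P-SG_kW$ and (S1) then give $\tau\delta=W[\delta+\tilde O(\varepsilon)]$, with the error in the supremum norm. Hence

$$\langle\delta,\tau\delta\rangle=\int W_dY^2+\tilde O(\varepsilon^2).$$

Adding the two terms, with $2\Gamma_kY+Y^2=\Gamma^2-\Gamma_k^2$, shows that $\Sigma$ equals the right side of Eq. (9).

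*The detuning.* By (S2) and $\|\psi-\psi_0\|\lesssim1$,

$$D=-(\lambda-\lambda_k)\langle\psi_0,w\psi_0\rangle[1+O(\varepsilon^2)].\tag{S6}$$

The matrix element is of exact order $\varepsilon^{-3}$, while $\Sigma=O(1)$. The unique root thus lies within $O(\varepsilon^3)$ of $\lambda_k$, inside the range of $\lambda$ assumed. This proves Eq. (9). For $\mathbf n=0$ only $\int\rho^2\psi_0^2$ remains. It is of exact order $\varepsilon$, which gives Eq. (14).

## IV. The constants and the widths of the resonances

*The zeta functions.* For $k^2<0$, $R$ is the Laplace transform of the difference between the confined and free heat kernels. At $\mathbf r=\mathbf r'=0$ the confined kernel is $(4\pi t)^{-1/2}(2\pi\sinh2t)^{-1}$. The derivatives $\partial_z\partial_{z'}$ and $\partial_x\partial_{x'}$ multiply it by $1/2t$ and $1/\sinh2t$, respectively. In each case the difference from the free kernel is integrable at $t=0$.

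Insert a factor $t^s$, expand in powers of $e^{-4t}$, integrate, and continue to $s=0$. At the physical energy the free and open-channel terms are purely imaginary, so they drop out of the standing-wave kernel. What remains is

$$\begin{gathered}R(0,0)=\frac{\zeta(\frac12,\alpha)}{4\pi},\qquad R_{zz}=-\frac{\zeta(-\frac12,\alpha)}\pi,\\ R_{xx}=\frac{\zeta(-\frac12,\alpha-\frac12)+\frac{k^2}4\zeta(\frac12,\alpha-\frac12)}{2\pi},\end{gathered}\tag{S7}$$

where $R_{ii}=\partial_i\partial_i'R(0,0)$. Then $\mathbf n\cdot\mathbf b=n_z^2R_{zz}+(1-n_z^2)R_{xx}$ gives the first line of Eq. (11).

*The logarithm.* By (S5) and scaling, for $s\gg\varepsilon$,

$$2\int_{r<s}f_0\Theta+\int\rho^2e_0^2=\Lambda\ln\frac{s\,a_\perp}{r_*}+O(\varepsilon^2\varpi(s)),\qquad \Lambda=2\int_{r=1}W_d\Gamma_0\Theta\,d\Omega .$$

This relation defines $r_*$, and $r_*/r_0$ is independent of $\varepsilon$.

Write $W_d=\hat r\cdot A\hat r/r^3$ and $\rho^2=r^2(\frac23-\hat r\cdot Z\hat r)$, with the traceless tensors $A=-6\bar l_d(\hat d\hat d-\frac13)$ and $Z=\hat z\hat z-\frac13$. For any symmetric traceless $B$, the function

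$$H_B=(\hat r\cdot B\hat r)(\mathbf n\cdot\hat r)-\tfrac25B\mathbf n\cdot\hat r$$

is a pure $\ell=3$ harmonic. Using $\nabla^2(r^2Y_{\ell m})=[6-\ell(\ell+1)]Y_{\ell m}$, we find

$$\Theta=\frac{r^2}{4\pi}\Big[\Big(\frac{\mathbf n}6-\frac{Z\mathbf n}{10}\Big)\cdot\hat r+\frac{H_Z}6\Big],\qquad W_d\Gamma_0=\frac{\frac25A\mathbf n\cdot\hat r+H_A}{4\pi r^5}.$$

The angular average of $H_AH_Z$ is $\frac2{105}A_{zz}+\frac4{175}A\mathbf n\cdot Z\mathbf n$. Therefore

$$\Lambda=\frac1{2\pi}\Big[\frac{\mathbf n\cdot A\mathbf n}{45}+\frac{A_{zz}}{315}-\frac{A\mathbf n\cdot Z\mathbf n}{105}\Big].$$

Here $A_{zz}=-4\bar l_dP_2(\cos\theta)$ and $\mathbf n\cdot Z\mathbf n=n_z^2-\frac13$. For $m=0$, $\mathbf n=\pm\hat d$ and $A\mathbf n=-4\bar l_d\mathbf n$. For $|m|=1$, $\mathbf n$ is perpendicular to $\hat d$ in the reflection plane and $A\mathbf n=2\bar l_d\mathbf n$. Then $c\,\bar l_d=12\pi\Lambda$ gives Eq. (12).

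*The relation to $K_{pp}$.* Let $j=\sqrt3\,j_1(kr)\,\mathbf n\cdot\hat r$, so that $K_{pp}=-k\langle j,tj\rangle/4\pi$. The bounds on $f_0$ and $f-f_0$ give $\langle j,f\rangle=-k/\sqrt3+O(\varepsilon)$. Also $|\langle j,\bar tj\rangle|\lesssim\|Wj\|_1\lesssim\varepsilon$. At the resonance, Eqs. (4) and (S6) thus give $-k^3/K_{pp}=1/\bar V_*+O(\varepsilon)$. Since $J=O(\varepsilon)$, Eq. (13) follows.

*The widths.* For fermions, $\|W\phi\|_1\lesssim\varepsilon q$. Both $\langle\phi,\tau\delta\rangle$ and $\langle\phi,f-f_0\rangle$ are therefore $O(\varepsilon q)$. Moreover $|\phi-qz/\sqrt\pi|\lesssim q\min(r^3,r)$, so

$$\gamma=-qn_z/\sqrt\pi+O(\varepsilon q).$$

With Eq. (7) this gives the pole form stated after Eq. (12).

For bosons with $m\ne0$, both $\|\delta\|$ and $\|W\phi\|_1$ are $\tilde O(\varepsilon)$, so $\langle\phi,\tau\delta\rangle=\tilde O(\varepsilon^2)$. Spherically symmetric terms of $\phi$ do not contribute to $\langle\phi,f\rangle$. The first remaining Taylor term is $(1-q^2)r^2P_2(\hat z\cdot\hat r)/3\sqrt\pi$, and the next is $O(r^4)$.

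By (S5) with $\mathbf n=0$, replacing $f$ by $f_0$ and $\phi$ by this quadratic term costs $\tilde O(\varepsilon^2)$. This proves Eq. (15). The function $Q$ is an $\ell=2$ harmonic with the symmetry of $\psi_0$, so $Q(\hat z)\propto\sin2\theta$ for $|m|=1$ and $Q(\hat z)\propto\sin^2\theta$ for $|m|=2$. Finally, $\gamma$ at $\lambda_*(q)$ is continuous in $q$, so its change of sign forces a zero at $q=1+\tilde O(\varepsilon)$.
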